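\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\reals}{\mathbb{R}}

\title{Committee Scoring Rules: A Short Proof That\\ Enlargement Monotonicity Characterizes Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Faliszewski, Skowron, Slinko, and Talmon proved that a committee
  scoring rule is committee-enlargement monotone if and only if it is
  separable. We give a short, self-contained proof. After a rescaling,
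  adding suitable voters gives a candidate the same bonus for every
  committee size. A test on three candidates, familiar from the theory
  of gross substitutes, then forces the scores to be additive. We also
  derive their results on non-crossing, prefix, and top-member
  monotonicity from one telescoping sum.
\end{abstract}

\section{Introduction}

Committee scoring rules were proposed by Elkind et al.~\cite{efss} as a
way of carrying positional scoring over to multiwinner elections. A
voter awards points to a committee according to the positions that its
members occupy in her ranking, and the committees with the most points
win. The simplest of these rules are the \emph{separable} ones, such as
SNTV and $k$-Borda. They score the candidates one by one, in a way that
ignores the committee size $k$, and elect the best $k$ of them.

Separable rules are \emph{committee-enlargement monotone}: ties aside,
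a candidate who is elected to a committee of size $k$ is also elected
to a committee of size $k+1$. Faliszewski, Skowron, Slinko, and
Talmon~\cite{fsst} showed that no other committee scoring rule has this
property. This is the central and by far the hardest of their
characterizations. Their proof, the only one that we know of, is an
induction on $k$. It first compares the regions where the scoring
functions for different sizes are flat. It then follows a path through
all committee positions and, for each step of the path, reaches a
contradiction through a chain of seven elections.

We prove the same theorem, with ties and with degenerate rules allowed,
from one identity. Let $s$ be the score given by a single voter. We
show that if the rule is committee-enlargement monotone then, after
rescaling the scores for each committee size,
\[
  s(S\cup\{a,c\})-s(S\cup\{b,c\}) \;=\; s(S\cup\{a\})-s(S\cup\{b\})
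\]
for every set $S$ and all distinct candidates $a,b,c\notin S$. In
words, the advantage of $a$ over $b$ does not depend on who else is on
the committee, and this is separability. If the identity fails, then we
write down an election where, for a suitable naming of the three
candidates, $S\cup\{c\}$ and $S\cup\{a,b\}$ are the unique winners of
their sizes. The proof relies on no outside results.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main}
contains the proof of the main theorem. Section~\ref{sec:shift}, which
is independent of it, treats the remaining monotonicity theorems
of~\cite{fsst}. In Section~\ref{sec:related} we say which ideas come
from earlier work, and Section~\ref{sec:concl} concludes.

\section{Multiwinner Elections and Committee Scoring Rules}
\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. An \emph{election} consists of a set $C$
of $m$ candidates and a finite list of votes, each a strict ranking of
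$C$. The \emph{position} $\pos_v(W)$ of a committee $W\subseteq C$ in a
vote $v$ is the increasing sequence of the positions of its members,
with $1$ being the top. A position $I=(i_1,\dots,i_k)$ \emph{weakly
  dominates} $J=(j_1,\dots,j_k)$ if $i_t\le j_t$ for all $t$.

\begin{definition}[Elkind et al.~\cite{efss}]
  For all $1\le k\le m$, let $f_{m,k}$ assign nonnegative real numbers
  to the positions of size-$k$ committees, with $f_{m,k}(I)\ge
  f_{m,k}(J)$ whenever $I$ weakly dominates $J$. In an election $E$
  with $m$ candidates, put
  \[
    \score_E(W)=\sum_{v \text{ in } E} f_{m,|W|}(\pos_v(W)).
  \]
  The \emph{committee scoring rule} $\calR_f$ returns the set
  $\calR_f(E,k)$ of all size-$k$ committees of maximum score. We call
  them the \emph{winners} of size $k$.
\end{definition}

Multiplying $f_{m,k}$ by a positive number, or adding a constant to it,
does not affect the rule. Neither does the choice of $f_{m,m}$, since
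there is only one committee of size $m$.

In the next definition, each $\gamma$ is a nonincreasing function from
$[m]$ to the nonnegative reals. A rule belongs to one of the classes
below if it can be defined by functions $f_{m,k}(i_1,\dots,i_k)$ of the
corresponding form:
\begin{center}
\begin{tabular}{ll}
  \emph{separable} & $\gamma_m(i_1)+\dots+\gamma_m(i_k)$,\\[2pt]
  \emph{weakly separable} & $\gamma_{m,k}(i_1)+\dots+\gamma_{m,k}(i_k)$,\\[2pt]
  \emph{decomposable} & $\gamma^{(1)}_{m,k}(i_1)+\dots+\gamma^{(k)}_{m,k}(i_k)$,\\[2pt]
  \emph{representation-focused} & $\gamma_{m,k}(i_1)$.
\end{tabular}
\end{center}
Each of our arguments concerns one value of $m$ at a time, so we fix
$C$ and write $f_k$ for $f_{m,k}$. We abbreviate $S\cup\{a\}$ to $Sa$,
$S\cup\{a,b\}$ to $Sab$, and so on.

\section{Committee Enlargement Monotonicity and Separable Rules}
\label{sec:main}

\begin{definition}[Elkind et al.~\cite{efss}]
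  A rule is \emph{committee-enlargement monotone} if, in every election
  and for every $k\in[m-1]$, each winner of size $k$ is contained in a
  winner of size $k+1$, and each winner of size $k+1$ contains a winner
  of size $k$.
\end{definition}

\begin{theorem}[Faliszewski et al.~\cite{fsst}]\label{thm:main}
  A committee scoring rule is committee-enlargement monotone if and
  only if it is separable.
\end{theorem}

We precede the proof with two lemmas. The first one concerns the
election $\zeta(c)$ of~\cite{fsst}, which has one vote for each ranking
that puts candidate $c$ first.

\begin{lemma}\label{lem:bonus}
  For each $k\in[m-1]$ there are numbers $e_k$ and $d_k$, independent
  of $c$, such that in $\zeta(c)$ a size-$k$ committee has score
  $e_k+d_k$ if it contains $c$, and $e_k$ otherwise. If $f_k$ is not
  constant, then $d_k>0$.
\end{lemma}

\begin{proof}
  The first claim holds by symmetry. If $f_k$ is not constant, then
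  $f_k(1,\dots,k)>f_k(m-k+1,\dots,m)$ by dominance, so
  $f_k(i,\dots,i+k-1)>f_k(i+1,\dots,i+k)$ for some $i\in[m-k]$. Take a
  size-$k$ committee without $c$ and replace one of its members, $x$,
  by $c$. This lowers the score in no vote of $\zeta(c)$. It raises the
  score in a vote where the committee stood at $(i+1,\dots,i+k)$ with
  $x$ last, because the new position $(1,i+1,\dots,i+k-1)$ weakly
  dominates $(i,\dots,i+k-1)$.
\end{proof}

Call $f$ \emph{normalized} if $d_1=\dots=d_{m-1}=1$. In this case,
adding $q$ copies of $\zeta(c)$ to an election amounts, for all sizes
below $m$ at once, to awarding $q$ extra points to each committee that
contains $c$. (The terms $qe_k$ do not affect who wins.) We say that
$c$ receives \emph{bonus} $q$.

\begin{lemma}\label{lem:three}
  Let $\calR_f$ be committee-enlargement monotone, with $f$ normalized,
  and let $s$ be the score given by a single vote $v$. For every
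  $S\subseteq C$ and all distinct $a,b,c\in C\setminus S$,
  \[
    s(Sa)+s(Sbc)\;=\;s(Sb)+s(Sac)\;=\;s(Sc)+s(Sab).
  \]
\end{lemma}

\begin{proof}
  Denote the three sums by $T_a,T_b,T_c$ and suppose that they are not
  all equal. Name the candidates so that $T_c$ is largest; then
  $2T_c>T_a+T_b$. Take $n$ copies of $v$ and $n$ copies of $v$ with $a$
  and $b$ interchanged, and let $\sigma$ be the score in this election.
  Then $\sigma(Sa)=\sigma(Sb)$, $\sigma(Sac)=\sigma(Sbc)$, and
  \[
    \sigma(Sc)+\sigma(Sab)-\sigma(Sa)-\sigma(Sac)=n\,(2T_c-T_a-T_b).
  \]
  Fix $n$ so that this exceeds $1$. Then there is an integer $r$ with
  \begin{equation}\label{eq:r}
    \sigma(Sa)-\sigma(Sc)\;<\;r\;<\;\sigma(Sab)-\sigma(Sac).
  \end{equation}

  For a large integer $M>|r|$, give bonus $2M$ to each member of $S$,
  bonus $M$ to $a$ and to $b$, and bonus $M+r$ to $c$. Consider the
  sizes $|S|+1$ and $|S|+2$, both of which are below $m$. The
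  coefficient of $M$ in the total bonus of a committee $W$ is $|W\cap
  S|+|W\cap Sabc|$. For either size, it is largest exactly when
  $S\subseteq W\subseteq Sabc$. So for large $M$ only such committees
  can win, and they are compared by $\sigma$, with $r$ added for those
  that contain $c$.

  By the left inequality in~\eqref{eq:r}, $Sc$ beats $Sa$ and $Sb$. By
  the right one, $Sab$ beats $Sac$ and $Sbc$. Thus $Sc$ and $Sab$ are
  the unique winners of their sizes, yet $Sc\not\subseteq Sab$. This is
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Under a separable rule, the winners are exactly the initial segments
  of the lists that order the candidates by nonincreasing individual
  score. Such a segment can be lengthened or shortened by one, so the
  rule is committee-enlargement monotone.

  Conversely, let $\calR_f$ be committee-enlargement monotone. We claim
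  that either all or none of $f_1,\dots,f_{m-1}$ are constant.
  Otherwise there are $k,\ell\in[m-1]$ with $|k-\ell|=1$ such that
  $f_k$ is constant and $f_\ell$ is not. Fix a committee $A$ of size
  $\ell$ and merge the elections $\zeta(c)$ for $c\in A$. By
  Lemma~\ref{lem:bonus}, $A$ is the only winner of size $\ell$. But
  every committee of size $k$ wins, including one that omits a member
  of $A$ and contains a nonmember. This contradicts monotonicity.

  If all these functions are constant, take $\gamma_m=0$. If none is,
  divide each $f_k$ by $d_k>0$, so that $f$ is normalized, and let $s$
  be the score given by some vote. Lemma~\ref{lem:three} says that
  $s(Sac)-s(Sbc)=s(Sa)-s(Sb)$. Deleting the common members one at a
  time, we get
  \[
    s(Sa)-s(Sb)=s(\{a\})-s(\{b\})
    \qquad\text{for all $S$ and all $a,b\notin S$.}
  \]
  Hence $s(W)-\sum_{c\in W}s(\{c\})$ does not change when one member of
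  $W$ is exchanged for a nonmember, and so it depends only on $|W|$.
  That is, $f_k(i_1,\dots,i_k)=f_1(i_1)+\dots+f_1(i_k)$ up to an
  additive constant, and we take $\gamma_m=f_1$.
\end{proof}

\begin{example}
  Consider the Chamberlin--Courant rule, $f_k(i_1,\dots,i_k)=m-i_1$,
  for $m=3$. Here $d_1=3$ and $d_2=2$. After normalizing, the vote
  $a\succ c\succ b$ and $S=\emptyset$ give $(T_a,T_b,T_c)=(\frac76,1,
  \frac43)$, so we may take $n=3$ and $r=1$. No further bonuses are
  needed, as there are no other candidates. We obtain three votes
  $a\succ c\succ b$, three votes $b\succ c\succ a$, and the two votes
  of $\zeta(c)$. In the original scores, $\{c\}$ beats the other
  singletons by $10$ to $7$, while $\{a,b\}$ beats the other pairs by
  $14$ to $13$.
\end{example}

The election in Lemma~\ref{lem:three} has no ties at the two relevant
sizes. The proof therefore also shows that tie-breaking cannot restore
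monotonicity.

\begin{corollary}
  Suppose that no $f_{m,k}$ with $k<m$ is constant and that $\calR_f$
  is not separable. Then in some election two consecutive sizes have
  unique winners, and the smaller winner is not contained in the larger
  one.
\end{corollary}

\section{Non-crossing Monotonicity and Its Relaxations}
\label{sec:shift}

The other characterizations in~\cite{fsst} keep the committee size
fixed and modify a vote.

\begin{definition}[\cite{efss,fsst}]
  A rule is \emph{non-crossing monotone} if a winner $W$ remains a
  winner whenever, in one vote, a member of $W$ is swapped with a
  nonmember ranked directly above it. It is \emph{$t$-prefix monotone}
  if $W$ remains a winner whenever, in one vote, each of its $t$
  highest-ranked members moves up by one position, with the other
  candidates keeping their relative order. \emph{Prefix monotonicity}
  requires this for all $t$, and \emph{top-member monotonicity} for
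  $t=1$. A rule is \emph{narrow-top consistent} if, whenever at most
  $k$ candidates are ever ranked first, every winner of size $k$
  contains all of them.
\end{definition}

\begin{theorem}[Faliszewski et al.~\cite{fsst}; see Remark~\ref{rem:proviso}]
  \label{thm:shift}
  Let $\calR_f$ be a committee scoring rule.
  \begin{enumerate}
  \item[(a)] It is non-crossing monotone if and only if it is weakly
    separable.
  \item[(b)] If it is prefix monotone, then it is decomposable.
  \item[(c)] It is top-member monotone and narrow-top consistent if and
    only if it is representation-focused with
    $\gamma_{m,k}(1)>\gamma_{m,k}(2)$ for all $k<m$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix $k$. For $t\in[k]$, a position $p>t$, and an increasing sequence
  $Q$ of $k-t$ positions greater than $p$, let
  \[
    \delta_t(p,Q)=f_k(1,\dots,t-1,p-1,Q)-f_k(1,\dots,t-1,p,Q)\ge0 .
  \]
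  Moving the members of a committee to the top, one after another,
  gives
  \begin{equation}\label{eq:tele}
    f_k(i_1,\dots,i_k)=f_k(1,\dots,k)
      -\sum_{t=1}^{k}\sum_{p=t+1}^{i_t}\delta_t\big(p,(i_{t+1},\dots,i_k)\big).
  \end{equation}
  Suppose that $\delta_t(p,Q)=h_t(p)$ for all $p$ and $Q$, where
  $h_t\colon[m]\to\reals$ is nonnegative. Then the $t$-th inner sum
  in~\eqref{eq:tele} is $\gamma^{(t)}(t)-\gamma^{(t)}(i_t)$, where
  $\gamma^{(t)}(i)=\sum_{p>i}h_t(p)$ is nonnegative and nonincreasing.
  So it contributes $\gamma^{(t)}(i_t)$ plus a constant to $f_k$. Below,
  values of $h_t$ that are left unspecified are taken to be $0$.

  In the election that contains every ranking once, all size-$k$
  committees tie. Thus, when we modify one of its votes $v$, \emph{all
    committees that remain winners gain the same number of points}.

  (a) Assume non-crossing monotonicity, and swap the candidates at
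  positions $p-1$ and $p$ in $v$. Each committee at a position
  $(1,\dots,t-1,p,Q)$ with $t<p$ remains a winner and gains
  $\delta_t(p,Q)$. So $\delta_t(p,Q)$ depends only on $p$, we may take
  $h_1=\dots=h_k$, and the rule is weakly separable. Conversely, under
  a weakly separable rule, a winner whose member moves from $p$ to
  $p-1$ past a nonmember gains $\gamma_{m,k}(p-1)-\gamma_{m,k}(p)$, and
  no committee gains more.

  (b) Fix $t$ and $p>t$. As $Q$ varies, the committees at the positions
  $(2,\dots,t,p,Q)$ in $v$ have the same top $t$ members. Moving the
  top $t-1$ of them up takes these committees to $(1,\dots,t-1,p,Q)$.
  Moving all $t$ up instead takes them to $(1,\dots,t-1,p-1,Q)$. In
  both cases they all remain winners, so both gains are independent of
  $Q$. The difference of the two gains is $\delta_t(p,Q)$, and so the
  rule is decomposable.

  (c) Assume both axioms. The case $t=1$ of the argument in (b) shows
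  that $\delta_1(p,Q)$ is independent of $Q$. Next, let $W$ stand at a
  position $(1,Q)$ in some vote. Take $N$ copies of this vote and, for
  each member of $W$, one vote that ranks it first. By narrow-top
  consistency, $W$ wins for every $N$, which forces
  $f_k(1,Q)=f_k(1,\dots,k)$. Hence $\delta_t=0$ for $t\ge2$, and the
  rule is representation-focused. If we had $k<m$ and
  $\gamma_{m,k}(1)=\gamma_{m,k}(2)$, then in a one-vote election the
  committee at $(2,\dots,k+1)$ would win, violating narrow-top
  consistency.

  Conversely, under a representation-focused rule, a winner whose top
  member moves from $p$ to $p-1$ gains
  $\gamma_{m,k}(p-1)-\gamma_{m,k}(p)$, and no committee gains more. A
  committee that contains all the first-ranked candidates gets
  $\gamma_{m,k}(1)$ from every voter, and if
  $\gamma_{m,k}(1)>\gamma_{m,k}(2)$ then any other committee gets less
  in total.
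\end{proof}

\begin{remark}\label{rem:proviso}
  The arXiv version of~\cite{fsst} states (c) without the condition
  $\gamma_{m,k}(1)>\gamma_{m,k}(2)$, which is needed for the ``if''
  direction. For $\gamma_{3,2}=(1,1,0)$ and the single vote $a\succ
  b\succ c$, the committee $\{b,c\}$ wins. If narrow-top consistency
  asks only that \emph{some} winner contain the first-ranked
  candidates, then the proof above gives (c) without the condition.
\end{remark}

\section{Related Work}
\label{sec:related}

Enlargement monotonicity was studied for resolute rules by Barber\`a
and Coelho~\cite{bc}. Elkind et al.~\cite{efss} gave the definition
used here, and they proved the easy directions of
Theorems~\ref{thm:main} and~\ref{thm:shift}(a). Dong and
Lederer~\cite{dl} use a strengthening of the axiom to characterize
sequential approval-based rules.

The closest work is, of course, that of Faliszewski et al.~\cite{fsst};
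our comparisons refer to its arXiv version. From it we take the
elections $\zeta(c)$, the argument for Lemma~\ref{lem:bonus}, and the
device of merging an election with a copy in which two candidates are
interchanged. Their proof compares ratios of score differences with a
reference ratio, and it needs the inductive hypothesis to know the
winners of the smaller size. We instead read the scale of each $f_k$
off $\zeta(c)$. This turns $\zeta(c)$ into a bonus that acts on two
sizes equally, and nothing has to be known in advance about either
size. In particular, we need neither their analysis of flat regions nor
the path in the Johnson graph that they take from Skowron et
al.~\cite{sfs}. Section~\ref{sec:shift} is a smaller departure. The
all-rankings election and the arguments applied to it are theirs. The
sum~\eqref{eq:tele} lets us treat the three parts together and, in
part~(b), skip the proof that the increments do not depend on the
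positions of the higher-ranked members.

The three sums in Lemma~\ref{lem:three}, and the idea of testing them
with prices, come from the theory of gross substitutes. Dress and
Terhalle~\cite{dt} studied \emph{well-layered} set functions, for which
the greedy algorithm finds an optimal set of each size under all item
prices. The condition that the largest of the three sums is attained at
least twice is the local condition behind this property. It also
appears in the test for gross substitutability of Reijnierse, van
Gellekom, and Potters~\cite{rgp}; see the survey of Paes
Leme~\cite{pl}. What elections add is that they can be symmetrized,
which strengthens this condition to equality of all three sums. We are
not aware of an earlier use of this connection for committee scoring
rules.

\section{Conclusion}
\label{sec:concl}

Committee-enlargement monotonicity forces separability for a local
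reason. If a normalized rule is not additive, then it errs on three
candidates, preferring $c$ when one seat is left and $a,b$ when two
are. Dominance of committee positions enters Section~\ref{sec:main}
only to make the bonuses positive and $\gamma_m$ nonincreasing. The
argument may therefore be useful for other ballot formats in which a
single candidate can be given a bonus.

\begin{thebibliography}{9}

\bibitem{bc} S.~Barber\`a and D.~Coelho.
  How to choose a non-controversial list with $k$ names.
  \emph{Social Choice and Welfare}, 31(1):79--96, 2008.

\bibitem{dl} C.~Dong and P.~Lederer.
  Characterizations of sequential valuation rules.
  In \emph{Proceedings of AAMAS}, 2023. arXiv:2302.11890.

\bibitem{dt} A.~Dress and W.~Terhalle.
  Well-layered maps---a class of greedily optimizable set functions.
  \emph{Applied Mathematics Letters}, 8(5):77--80, 1995.

\bibitem{efss} E.~Elkind, P.~Faliszewski, P.~Skowron, and A.~Slinko.
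  Properties of multiwinner voting rules.
  \emph{Social Choice and Welfare}, 48(3):599--632, 2017.

\bibitem{fsst} P.~Faliszewski, P.~Skowron, A.~Slinko, and N.~Talmon.
  Committee scoring rules: Axiomatic characterization and hierarchy.
  \emph{ACM Transactions on Economics and Computation}, 7(1), Article~3,
  2019. arXiv:1802.06483.

\bibitem{pl} R.~Paes Leme.
  Gross substitutability: An algorithmic survey.
  \emph{Games and Economic Behavior}, 106:294--316, 2017.

\bibitem{rgp} H.~Reijnierse, A.~van Gellekom, and J.~Potters.
  Verifying gross substitutability.
  \emph{Economic Theory}, 20(4):767--776, 2002.

\bibitem{sfs} P.~Skowron, P.~Faliszewski, and A.~Slinko.
  Axiomatic characterization of committee scoring rules.
  \emph{Journal of Economic Theory}, 180:244--273, 2019. arXiv:1604.01529.

\end{thebibliography}

\end{document}
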